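\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\MLTP}{\textsc{MLTP}}

\title{Approximability of Maximum Likelihood Phylogenies\\ via Weighted Impurity Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov model on a tree assigns a probability to each column of a sequence alignment. We study the problem of fitting such a model by maximum likelihood: given $n$ sequences of length $m$ over an alphabet of fixed size, find a tree and transition matrices for its edges that minimize the negative log-likelihood.

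This is the standard criterion for reconstructing evolutionary trees and for learning latent tree models. For the symmetric two-state model it is known to be hard to approximate within a constant close to $1$, and Chor and Tuller asked whether any constant factor can be achieved.

We answer this question, in the negative, for models whose letter frequencies are fitted to the data. Unless $P=NP$, there is no polynomial time constant factor approximation under the general Markov model, even with two states, nor under the F81 and GTR models with estimated frequencies. We also give an $O(\log\min\{n,m\})$-approximation for the general Markov model that runs in $O(n^2m)$ time. To our knowledge, these are the first super-constant hardness result and the first nontrivial worst-case guarantee for this model. Both come from viewing an ancestral vertex as a clustering of the columns and measuring its entropy impurity. The algorithm removes the dependence on $m$ by giving each such clustering a single mixed bucket, an idea of Cicalese and Laber.
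\end{abstract}

\section{Introduction}
Maximum likelihood is the most widely used criterion for inferring an evolutionary tree from molecular sequences \cite{Fel81}. The sequences of the ancestors are not observed, so the likelihood of a tree is a sum over all their possible values. The substitution process is not known either, and it is normally fitted together with the tree. In machine learning the same task is called learning a latent tree model \cite{CTAW11}. It is solved in practice by local search, with no guarantee on the value reached.

Our subject is the worst-case approximability of this task. The main tool is the \emph{entropy impurity} of a non-negative vector,
$$I(\vvec)=\sum_i v_i\ln\frac{\|\vvec\|_1}{v_i}.$$
An ancestral sequence over $q$ letters sorts the columns of the alignment into $q$ buckets. The cost of generating a child from it is the sum of the impurities of the child's letter counts in those buckets. Thus every ancestor solves a clustering problem of the kind studied by Cicalese and Laber \cite{CL18}.

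\medskip
\noindent{\bf Problem Description.}
Fix an alphabet $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. The input is a set $X$ of $n\geq 2$ \emph{taxa} and $m$ \emph{sites} $\chi_1,\dots,\chi_m:X\to\Sigma$. A \emph{model} $T$ consists of a rooted tree whose vertex set contains $X$ and whose leaves all belong to $X$, a distribution $\pi$ on $\Sigma$, and a $q\times q$ stochastic matrix $M_e$ for each edge $e$. Vertices outside $X$ are \emph{hidden}. The model generates a random labeling $\sigma$ of the vertices: the letter of the root is drawn from $\pi$, and the letter of a child is drawn from the row of $M_e$ indexed by the letter of its parent. We want to minimize
$$\cost(T)=\sum_{s=1}^m\ln\frac1{\Pr[\sigma|_X=\chi_s]}.$$
We call this the {\sc Maximum Likelihood Tree Problem} (\MLTP) and denote the optimum by $\OPT$. Edges with the identity matrix can be inserted at no cost, so it makes no difference if we require that the taxa be exactly the leaves and that the tree be binary.

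With unrestricted matrices this is the \emph{general Markov model} \cite{BH87}. In the \emph{F81 model} \cite{Fel81}, an edge $e$ copies the letter with some probability $\theta_e$ and otherwise redraws it from $\pi$. The general time-reversible (GTR) model \cite{Tav86} lies between the two.

\medskip
\noindent{\bf Our Results and Techniques.}
First we show that a minimum spanning forest of the taxa gives an $O(\log m)$-approximation. No tree without hidden vertices does better in general, and in terms of $n$ such trees can lose a linear factor. Then we add hidden vertices and obtain an $O(\log\min\{n,m\})$-approximation. Finally, we prove our main result: for every $q\ge 2$, approximating \MLTP\ within any constant is NP-hard. The hardness also holds for F81 and GTR, with either empirical or optimized frequencies.

Two ideas are taken from \cite{CL18}. The first is that the impurity of a bucket equals its mass outside the dominant coordinate, up to the logarithm of a ratio. The second is that this logarithm can be made independent of the total mass by keeping all buckets but one pure, and collecting whatever does not fit in a single mixed bucket. Each hidden vertex built by our algorithm has this form. Its mixed bucket is the one of the rarest letter, where the ratio is smallest, and we show that an optimal model pays for the same ratio.

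The hardness proof uses the logarithm in the opposite direction. A group of taxa with sparse sequences must pay a logarithmic price for every site it touches, because $q$ buckets cannot separate those sites. We encode a hypergraph covering problem in the incidence matrix of a product of hypergraphs. A dominance rule then shows that the only way for groups to share many sites is to gather around the points of a cover.

Our results have three limits. A gap remains between the super-constant lower bound and the logarithmic upper bound. The constant in the upper bound is exponential in $q$. The reduction needs very unbalanced letter frequencies, so it says nothing about models whose frequencies are fixed in advance.

\medskip
\noindent{\bf Related Work.}
Chor and Tuller \cite{CT06} and Roch \cite{Roch06} proved that maximum likelihood is NP-hard for the symmetric two-state model, and hard to approximate within some constant slightly above $1$. Chor and Tuller, working with that model, asked for a constant factor approximation of the log-likelihood or a proof that none exists. When the tree is given, Foroughmand-Araabi and Goliaei \cite{FG26} recently obtained an approximation scheme for the same model.

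More is known about \emph{ancestral} maximum likelihood, where one maximizes over the hidden sequences instead of summing. For two symmetric states it is a Steiner tree problem, with approximation ratios $16/9$ \cite{ACPR10} and about $1.55$ \cite{HL08}. An approximation algorithm for time-reversible models is given in \cite{FGA23}. Our theorems hold for the ancestral variant as well (Remark \ref{rem:ext}).

Chow and Liu \cite{ChowLiu} compute the best tree without hidden vertices. Dasgupta \cite{Das99} showed that their tree approximates the best polytree within a logarithmic factor. Theorem \ref{thm:dom} is a statement of the same kind for hidden vertices. Learning algorithms such as those of \cite{MR06,CTAW11} assume that the data were generated by a tree model, whereas we assume nothing about the data. For impurity clustering itself, \cite{CL18} gives the approximation algorithms that inspired ours, and \cite{CL18b} proves APX-hardness.

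\section{Preliminaries}
We use the convention $0\ln(1/0)=0$. In a non-negative vector $\vvec$ we fix one largest coordinate and call it \emph{dominant}. The \emph{residual mass} is $\res(\vvec)=\|\vvec\|_1-\|\vvec\|_\infty$. For a matrix $A$, we write $I(A)$ and $\res(A)$ for the sums of these quantities over the rows.

We identify a taxon $v$ with its sequence $(\chi_1(v),\dots,\chi_m(v))$. Let $h(u,v)$ be the Hamming distance, and let $\rho(v)$ be the number of occurrences of the rarest letter of $\Sigma$ in $v$, possibly zero. For sequences $Y,Z\in\Sigma^m$, the entry $A_{Y,Z}(y,z)$ counts the sites where $Y$ has letter $y$ and $Z$ has letter $z$. Throughout, $Q=q^q$.

The first proposition collects variants of estimates used in \cite{CL18}.

\begin{prop}\label{prop:basic}
(i) $I(\vvec)$ is the minimum of $\sum_iv_i\ln(1/p_i)$ over probability vectors $p$. In particular, merging coordinates does not increase $I$.

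(ii) $I(\vvec)\ge \res(\vvec)\ln2$. If $\vvec\neq\mathbf 0$ is integral, then $I(\vvec)\le(1+\ln\|\vvec\|_1)\res(\vvec)$.
\end{prop}
\begin{proof}
Item (i) is Gibbs' inequality. For (ii), a non-dominant coordinate is at most $\|\vvec\|_1/2$, which gives the lower bound. The dominant coordinate contributes at most $\res(\vvec)$, since $\ln x\le x-1$. Any other integral coordinate contributes at most $v_i\ln\|\vvec\|_1$.
\end{proof}

For $\rho\ge0$ let $\psi_\rho(x)=x\ln(e+\rho/x)$, with $\psi_\rho(0)=0$.

\begin{prop}\label{prop:psi}
The function $\psi_\rho(x)$ is non-decreasing in $\rho$ and in $x$, is subadditive in $x$, and is at least $x$.
\end{prop}
\begin{proof}
The derivative in $x$ is $\ln(e+\rho/x)-\rho/(ex+\rho)\ge0$. Subadditivity holds because $\psi_\rho(x)/x$ is non-increasing. The rest is immediate.
\end{proof}

Our algorithms output trees in which every vertex carries a sequence. The next proposition turns such a tree into a model.

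\begin{prop}\label{prop:label}
Consider a rooted tree whose vertex set contains $X$ and whose leaves belong to $X$. Suppose that every vertex carries a sequence, that each taxon carries its own, and that the root carries a constant one. Taking empirical frequencies as parameters gives a model of cost at most $\sum I(A_{Y,Z})$, where the sum is over the edges and $Y,Z$ are the sequences of parent and child.

Moreover, if $Y$ is constant and the letter of $Z$ at each site $s$ is a function of $\chi_s$, then $I(A_{Y,Z})\le\OPT$.
\end{prop}
\begin{proof}
The probability of $\chi_s$ is at least that of the full labeling given by the sequences at site $s$. Taking logarithms and summing over $s$ gives the first claim. For the second, let $\vvec$ count how often each pattern in $\Sigma^X$ occurs among the sites. By Proposition \ref{prop:basic}(i), $I(\vvec)\le\OPT$. The only non-zero row of $A_{Y,Z}$ arises from $\vvec$ by merging coordinates.
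\end{proof}

\subsection{A subsystem property for trees}
The subsystem property of \cite{CL18} is the chain rule for entropy. We need a version that distributes the cost of a model over its edges. It comes from the usual variational formula for the likelihood \cite{NH98}.

Let $T$ be a model of finite cost whose leaves are exactly the taxa, and let $\mu_s$ be the law of $\sigma$ conditioned on $\sigma|_X=\chi_s$. For a vertex $p$, a letter $z$ and a set $F$ of taxa below $p$, let $P_{p,z}(\chi_s|_F)$ be the probability that the process started at $p$ with letter $z$ agrees with $\chi_s$ on $F$. Subtrees are always connected.

\begin{lemma}\label{lem:charges}
There are charges $c_e\ge0$ on the edges, with $\sum_ec_e\le\cost(T)$, such that for every subtree $U$ with top vertex $p$ and every set $F$ of taxa in $U$,
$$c(U):=\sum_{e\in U}c_e\ \ge\ \sum_{s=1}^m\sum_{z\in\Sigma}\mu_s(\sigma_p=z)\ln\frac1{P_{p,z}(\chi_s|_F)}.$$
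\end{lemma}
\begin{proof}
It suffices to treat one site and add the charges over the sites, so we drop the index $s$. Let $\beta_b(y)$ be the probability that the process started at $b$ with letter $y$ agrees with $\chi$ on all the taxa below $b$. The law $\mu$ is again Markov on the tree. Its kernel $M'_e(z,y)$ on an edge $e=(a,b)$ is proportional, as a function of $y$, to $M_e(z,y)\beta_b(y)$. With $D$ denoting relative entropy, set
$$c_e=\sum_z\mu(\sigma_a=z)\,D\big(M'_e(z,\cdot)\,\|\,M_e(z,\cdot)\big)\ge0 .$$
The relative entropy of $\mu$ with respect to the law of $\sigma$ is $\ln(1/\Pr[\sigma|_X=\chi])$. By the chain rule it equals $\sum_ec_e$ plus a non-negative term for the root.

Now let $\mu^z$ and $P^z$ be the laws on labelings of $U$ obtained by starting at $p$ with letter $z$ and using the kernels $M'_e$ and $M_e$, respectively. The chain rule gives $c(U)=\sum_z\mu(\sigma_p=z)D(\mu^z\|P^z)$. If $\mu(\sigma_p=z)>0$, then $\mu^z$ is supported on the event $\sigma|_F=\chi|_F$. Hence, by Jensen's inequality, $D(\mu^z\|P^z)\ge\ln(1/P_{p,z}(\chi|_F))$.
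\end{proof}

\section{Handling hidden vertices}
In this section we derive a lower bound on $\OPT$ that involves only pairs of taxa. Give each pair the weight
$$\wt(u,v)=\psi_{\min\{\rho(u),\rho(v)\}}\big(h(u,v)\big).$$
This is the distance multiplied by the logarithm of a ratio, and the ratio is governed by the rarest letter. The next lemma shows that $q$ buckets cannot avoid this factor.

\begin{lemma}\label{lem:matrix}
If $A$ is a non-negative $q\times q$ matrix whose column sums are all at least $\rho$, then $\psi_\rho(\res(A))\le4I(A)$.
\end{lemma}
\begin{proof}
Let $r=\res(A)$, and assume $r>0$. By Proposition \ref{prop:basic}(ii), $r\ln(e+2)\le3I(A)$. This settles the case $r\ge\rho/2$.

Let $r<\rho/2$. Every column contains the dominant entry of some row, since otherwise its sum would be at most $r$. As there are $q$ rows and $q$ columns, each column contains exactly one dominant entry, and that entry is at least $\rho-r>\rho/2$. So all row sums exceed $\rho/2$, while all non-dominant entries are at most $r$. Therefore $I(A)\ge r\ln(\rho/(2r))$. Since $e+\rho/r\le(e+2)\rho/(2r)$, we obtain $\psi_\rho(r)\le I(A)+r\ln(e+2)\le4I(A)$.
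\end{proof}

\begin{lemma}\label{lem:forest}
There is a spanning forest $\Phi$ on $X$ with at most $Q$ components and $\wt(\Phi)\le8Q\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $T$ be any model of finite cost on a binary tree whose leaves are the taxa, with the charges of Lemma \ref{lem:charges}. For a taxon $v$ below a vertex $p$, let $c(p,v)$ be the charge of the path between them, and define
$$A^{p,v}(z,y)=\sum_{s:\,\chi_s(v)=y}\mu_s(\sigma_p=z).$$
The column sums of this matrix are the letter counts of $v$. Lemma \ref{lem:charges} and Proposition \ref{prop:basic}(i) give $c(p,v)\ge I(A^{p,v})$.

The \emph{type} of $v$ at $p$ is the map $g:\Sigma\to\Sigma$ that sends each row of $A^{p,v}$ to its dominant column. There are at most $Q$ types, and
$$\res(A^{p,v})=\sum_s\mu_s\big(g(\sigma_p)\ne\chi_s(v)\big).$$
Suppose that $u$ and $v$ have the same type at $p$. At a site where they differ, $g(\sigma_p)$ disagrees with at least one of them. Hence $h(u,v)\le\res(A^{p,u})+\res(A^{p,v})$. By Proposition \ref{prop:psi} and Lemma \ref{lem:matrix},
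\begin{equation}\label{eq:pair}
\wt(u,v)\le4\big(c(p,u)+c(p,v)\big).
\end{equation}

We now process the vertices bottom-up, maintaining a set of \emph{active} taxa. A leaf starts with itself, and an internal vertex $p$ starts with the taxa left active by its children. While more than $Q$ taxa are active at $p$, choose two of the same type, named so that $c(p,u)\le c(p,v)$. Add the edge $uv$ to $\Phi$ and deactivate $v$. By (\ref{eq:pair}), this edge weighs at most $8c(p,v)$.

A deactivated taxon is joined to one that is still active. So $\Phi$ is a forest with one component for each taxon left active at the root. We pay for $uv$ with the path from $p$ to $v$. An edge of $T$ is used in this way only by taxa left active at its lower end, and hence at most $Q$ times. Thus $\wt(\Phi)\le8Q\cdot\cost(T)$. There are finitely many forests, so one of them satisfies this bound for all $T$.
\end{proof}

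From now on $\Phi$ denotes a minimum weight spanning forest with at most $Q$ components. Kruskal's algorithm finds it, and all the weights can be computed with $O(n^2m)$ operations. Computing them only up to a factor of $2$ would change only the constants below.

\section{The dominance forest algorithm}
Let ${\cal A}^{Dom}$ be the algorithm that picks one taxon in each component of $\Phi$, joins these taxa to a new root with a constant sequence, and applies Proposition \ref{prop:label}.

\begin{theorem}\label{thm:dom}
Algorithm ${\cal A}^{Dom}$ returns a model of cost at most $Q(9+8\ln m)\OPT$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:label}, the edges at the root cost at most $Q\cdot\OPT$ in total. For an edge $uv$ of $\Phi$ we have $\res(A_{u,v})\le h(u,v)\le\wt(u,v)$. By Proposition \ref{prop:basic}(ii), its cost is at most $(1+\ln m)\wt(u,v)$. Lemma \ref{lem:forest} completes the proof.
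\end{proof}

The new root only makes the components independent, and this can also be done by joining them with matrices whose rows are equal. So the Chow--Liu tree has the same guarantee.

\begin{remark}\label{rem:tight}
Hidden vertices are needed to do better. Let $q=2$, $k=2^j$, $n=k-1$ and $m=k2^n$. Index the taxa by the non-zero vectors of $\mathbb F_2^j$ and the first $k$ sites by all its vectors, with the inner product as the letter. All other sites are zero. A hidden root that marks the first $k$ sites gives cost $O(nk)$. On an edge between two taxa, $k/4$ sites change from $0$ to $1$, out of at least $m/2$ sites with letter $0$. Such an edge costs at least $(k/4)\ln(2m/k)=\Omega(nk)$. Every model without hidden vertices therefore loses a factor $\Omega(n)=\Omega(\log m)$.
\end{remark}

\section{An $O(\log\min\{n,m\})$-approximation for \MLTP}
The loss in Remark \ref{rem:tight} arises because the sites that change are hidden in a very large bucket. We avoid it by moving them to a small one.

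For a set $F$ of taxa within one component of $\Phi$, let $U_F$ be the smallest subtree of $\Phi$ that contains $F$. A site is \emph{pure} for $F$ if all the taxa of $U_F$ have the same letter there. Let $y_F$ be a letter with the fewest pure sites. Define the sequence
$$Z_F(s)=\begin{cases}\text{the common letter}&\text{if $s$ is pure for $F$,}\\ y_F&\text{otherwise.}\end{cases}$$
Thus $Z_F$ has $q-1$ pure buckets and one mixed bucket. Note that $Z_{\{v\}}$ is the sequence of $v$.

\begin{lemma}\label{lem:mixed}
If $\emptyset\neq F'\subseteq F$, then $I(A_{Z_F,Z_{F'}})\le(2+\ln q)\,\wt(U_F)$.
\end{lemma}
\begin{proof}
A site that is pure for $F$ is pure for $F'$, with the same letter. So every row other than $y_F$ has impurity zero. Row $y_F$ consists of $\rho$ pure sites, where $Z_{F'}$ has letter $y_F$, and $\nu$ sites that are not pure. We may assume $\nu>0$.

Apply Proposition \ref{prop:basic}(i) with the distribution that puts mass $\rho/(\rho+\nu)$ on $y_F$ and spreads the remaining mass uniformly over $\Sigma$. The pure sites cost at most $\rho\ln(1+\nu/\rho)\le\nu$ in total. Each other site costs at most $\ln q+\ln(1+\rho/\nu)$. The impurity is thus at most $(2+\ln q)\psi_\rho(\nu)$.

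By the choice of $y_F$, we have $\rho\le\rho(v)$ for every $v\in U_F$. A site that is not pure changes along some edge of $U_F$, so $\nu\le\sum_{uv\in U_F}h(u,v)$. Proposition \ref{prop:psi} now gives $\psi_\rho(\nu)\le\wt(U_F)$.
\end{proof}

Algorithm ${\cal A}^{Mix}$ lists the taxa of each component of $\Phi$ in depth-first preorder, and halves the list recursively until single taxa remain. Each interval $F$ produced in this way becomes a vertex with sequence $Z_F$, and its two halves are its children. The top intervals are joined to a new root with a constant sequence, and Proposition \ref{prop:label} is applied.

\begin{theorem}\label{thm:alg}
For every fixed $q$, the better of the outputs of ${\cal A}^{Dom}$ and ${\cal A}^{Mix}$ is an $O(\log\min\{n,m\})$-approximation for \MLTP. It is computed with $O(n^2m)$ operations.
\end{theorem}
\begin{proof}
In ${\cal A}^{Mix}$, the edges at the root cost at most $Q\cdot\OPT$ by Proposition \ref{prop:label}. Fix an edge $e$ of $\Phi$. The taxa below $e$ are consecutive in the preorder. If $e\in U_F$, then the interval $F$ straddles one of the two ends of this block. This happens for at most two intervals at each depth of the recursion. Intervals with children occur at no more than $\lceil\log_2n\rceil$ depths, and each has two children. By Lemmas \ref{lem:mixed} and \ref{lem:forest}, the cost is at most
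$$Q\cdot\OPT+4(2+\ln q)\lceil\log_2n\rceil\,\wt(\Phi)\le Q\big(1+32(2+\ln q)\lceil\log_2n\rceil\big)\OPT .$$
Together with Theorem \ref{thm:dom} this gives the ratio. There are fewer than $2n$ intervals, and each sequence $Z_F$ takes $O(nm)$ operations.
\end{proof}

\section{Hardness of \MLTP\ within every constant factor}
We now prove the main theorem of the paper.

\begin{theorem}\label{thm:hard}
For all fixed $q\ge2$ and $C\ge1$, it is NP-hard to approximate \MLTP\ within a factor $C$, even if the input uses only the letters $0$ and $1$. The same holds when the solutions are restricted to any class of models that contains F81, whether the frequencies $\pi$ are optimized or set to the empirical ones.
\end{theorem}

\subsection{Our Tools}
The starting point is a theorem of Guruswami and Lee. We state it for hyperedges of size twice the number of colors and for vertex sets of measure $1/2$. A coloring is \emph{rainbow} if every hyperedge contains every color. Hyperedges are counted with multiplicity.

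\begin{theorem}[\cite{GL18}]\label{thm:GL}
For every $K\ge2$ there is $\eta_0>0$ such that, given a $2K$-uniform hypergraph, it is NP-hard to distinguish the following cases: it has a rainbow $K$-coloring; or every set containing at least half of the vertices contains at least an $\eta_0$ fraction of the hyperedges.
\end{theorem}

We need regular instances in which two vertices share few hyperedges. The routine conversion is given in the appendix.

\begin{lemma}\label{lem:regular}
For every $K\ge2$ and $f=4K$ there is $\eta\in(0,1]$ for which the following problem is NP-hard, even when $N$ is required to exceed any given constant. The input is an $f$-uniform $\Delta$-regular hypergraph $H=(V,E)$, possibly with parallel hyperedges, with $|V|=N$ and $\Delta\le N^f$, in which any two vertices lie in at most $f\Delta/\sqrt N$ common hyperedges. One must distinguish:
\begin{itemize}
\item[] {\sc Yes}: $H$ has a rainbow $K$-coloring.
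\item[] {\sc No}: every set of at least $7N/8$ vertices contains at least $\eta|E|$ hyperedges.
\end{itemize}
\end{lemma}

Our second tool bounds the impurity of $q$ buckets on sparse data. For a binary input, say that a site \emph{covers} a taxon if the taxon has letter $1$ there. Let $u(F)$ be the number of sites that cover at least one taxon of $F$.

\begin{lemma}\label{lem:groups}
Suppose that each taxon is covered by exactly $\alpha\geq1$ sites and that each site covers at most $\varphi$ taxa. For every model $T$ and every integer $g\ge2$ there is a partition $F_0,F_1,\dots,F_\ell$ of $X$, with $0\le|F_0|<g$ and $g\le|F_i|\le2g$ for $i\ge1$, such that
$$\cost(T)\ \ge\ \ln\frac g{q\varphi}\cdot\sum_{i=1}^\ell u(F_i).$$
\end{lemma}
\begin{proof}
We may assume that $T$ has finite cost, is binary, and has the taxa as its leaves. While at least $g$ taxa remain, take a lowest vertex with at least $g$ remaining taxa below it and cut off its subtree. This gives edge-disjoint subtrees $U_i$ with groups $F_i$ of the stated sizes, and a remainder $F_0$.

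Fix $i\ge1$, let $p$ be the top vertex of $U_i$, and write $u=u(F_i)$. For a pattern $y\in\Sigma^{F_i}$ put $P(y)=\sum_zP_{p,z}(y)$, so that $\sum_yP(y)=q$. A non-zero pattern occurs at no more than $\alpha$ sites, because all of them cover a common taxon. Hence the sum of $P(\chi_s|_{F_i})$ over the $u$ sites with a non-zero pattern is at most $q\alpha$. In Lemma \ref{lem:charges} we keep only these sites. By Jensen's inequality,
$$c(U_i)\ \ge\sum_{s:\,\chi_s|_{F_i}\ne0}\ln\frac1{P(\chi_s|_{F_i})}\ \ge\ u\ln\frac u{q\alpha}.$$
Double counting gives $u\ge g\alpha/\varphi$. The claim follows by summing over $i$.
\end{proof}

\subsection{The reduction}
Let $H$ be as in Lemma \ref{lem:regular}. Fix a multiple $d$ of $4$ with $d\ge f/\eta$, and let $t=Kd^2$. All of $q,K,f,d,t$ are constants, and we take $N$ sufficiently large in terms of them.

A \emph{cell} is a $t$-tuple whose entries are vertices or hyperedges of $H$, where parallel hyperedges are regarded as distinct. Its \emph{dimension} is the number of entries that are hyperedges. A cell $y$ is a \emph{face} of a cell $x$ if, for every $i$, either $y_i=x_i$ or $y_i$ is a vertex of the hyperedge $x_i$. Cells of dimension $0$ are \emph{points}, and the points that are faces of $x$ are its \emph{corners}.

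The taxa are the cells of dimension $1$, and the sites are the cells of dimension $d$. A site gives letter $1$ to the taxa that are its faces and letter $0$ to all others. This instance has polynomial size.

A \emph{direction} at a point $\omega$ is a pair $(i,e)$ with $\omega_i\in e\in E$, and $i$ is its \emph{position}. There are $t\Delta$ directions at $\omega$. The cells of dimension $j$ with corner $\omega$ correspond to the sets of $j$ directions at $\omega$ with distinct positions. Consequently each point is a corner of $J$ sites, each taxon is covered by $\alpha$ sites, and each site covers $\varphi$ taxa, where
$$J=\binom td\Delta^d,\qquad\alpha=\binom{t-1}{d-1}\Delta^{d-1}=\frac{Jd}{t\Delta},\qquad\varphi=df^{d-1}.$$
Moreover,
$$n=\frac{N^tt\Delta}f,\qquad m=\frac{N^tJ}{f^d}.$$
The empirical frequency of letter $1$ is $\delta=\alpha/m$, which is at most $1/4$ for large $N$. We measure costs in units of
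$$\Lambda=N^tJd\ln N .$$

\subsection{Rainbow colorable hypergraphs}

\begin{lemma}\label{lem:yes}
In the {\sc Yes} case, for every $\pi$ with $\pi(1)=\delta$ and $\pi(0)\ge1-2\delta$, there is an F81 model with frequencies $\pi$ and cost at most $(4\ln K+14)\Lambda$.
\end{lemma}
\begin{proof}
Take a rainbow coloring with colors in $\mathbb Z_K$. As is usual for Cartesian products \cite{Sab57}, color a point by the sum of the colors of its entries. Then every taxon has a corner of every color. Choose a color class with at most $N^t/K$ points and assign each taxon to one of its corners in that class. Let $W$ be the set of points that receive a taxon.

The hidden vertices of our tree are the prefixes, of length $0$ to $t$, of the points of $W$. The parent of a prefix is obtained by deleting its last entry, and each taxon is a child of its assigned point. For a prefix $b$, let $S_b$ be the set of sites having a corner in $W$ that extends $b$. We label $b$ with $1$ on $S_b$ and with $0$ elsewhere. The sets of ones shrink along every edge. It suffices to bound the negative log-probability of this labeling.

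\medskip\noindent{\em The size of the sets.}
Let $s_k$ be the sum of $|S_b|$ over the prefixes of length $k$. Clearly $s_k\le|W|J\le N^tJ/K$. Put $r=t-k$. A site with $Y$ hyperedges among its last $r$ entries belongs to $S_b$ for at most $f^{d-Y}$ prefixes $b$ of length $k$. For a uniformly random site, the positions of the hyperedges form a uniformly random $d$-subset of $\{1,\dots,t\}$. Maclaurin's inequality gives
$$s_k\le N^tJ\;\mathbb E\big[2^{-Y}\big]\le N^tJ\Big(1-\frac r{2t}\Big)^d\le N^tJ\,e^{-r/(2Kd)}.$$
At most $2Kd\ln K+1$ values of $r$ satisfy $e^{-r/(2Kd)}>1/K$. The remaining terms $e^{-r/(2Kd)}$ sum to at most $(2Kd+1)/K$. Therefore
\begin{equation}\label{eq:sizes}
\sum_{k=0}^ts_k\le2d(\ln K+2)N^tJ .
\end{equation}

\medskip\noindent{\em The cost of an edge.}
An F81 edge with copying probability $\theta\le1/2$ satisfies $M(1,1)\ge\theta$, $M(1,0)=(1-\theta)\pi(0)$ and $M(0,0)\ge\pi(0)$. Also $m\ln(1/\pi(0))\le4\delta m=4\alpha$. So an edge from a set $S$ to a set $S'\subseteq S$ costs at most
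\begin{equation}\label{eq:edge}
|S'|\ln(1/\theta)+2\theta|S|+4\alpha .
\end{equation}

Between prefixes we use $\theta=1/N$. A prefix has at most $N$ prefixes as children, and $|S_b|\ge J\ge\alpha$ for all $b$. By (\ref{eq:edge}) and (\ref{eq:sizes}), these edges cost at most $(\ln N+6)\sum_ks_k\le4(\ln K+2)\Lambda$.

On the edges into taxa we use $\theta=\alpha/J=d/(t\Delta)$. Since $\Delta\le N^f$, they cost at most
$$n\alpha\big(\ln(t\Delta)+6\big)\le N^tJ\,\frac df\,(f\ln N+\ln t+6)\le2\Lambda .$$

Finally, the root costs at most $m\ln(1/\delta)+4\alpha$. We have $1/\delta\le tN^{t+f}$, so $\ln(1/\delta)\le3t\ln N$. Since $Kd\le f^d$, we also have $mt\le N^tJd$. Thus the root costs at most $3\Lambda+4\alpha\le4\Lambda$. Adding the three bounds proves the lemma.
\end{proof}

\subsection{Hypergraphs without a small cover}
Set
$$g=\Big\lfloor\frac{N^{Kd/32}}{2f}\Big\rfloor,\qquad\kappa=\frac{t\Delta}{4d}=\frac{Kd\Delta}4 .$$
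Note that $\kappa$ is an integer and that $\alpha\kappa=J/4$. The next lemma says that, within a group of at most $2g$ taxa, sites can be shared substantially only around common corners.

\begin{lemma}\label{lem:dominant}
Let $F$ be a set of at most $2g$ taxa. Each taxon of $F$ can be assigned to one of its corners in such a way that, if $o_F(\omega)$ taxa are assigned to $\omega$, then
$$u(F)\ge\frac\alpha3\sum_\omega\min\{o_F(\omega),\kappa\}.$$
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of all corners of the taxa in $F$, so that $|\Gamma|\le N^{Kd/32}$. For a sequence $b$ of at most $t$ vertices, let $\gamma(b)$ be the number of points of $\Gamma$ that extend $b$. The \emph{$b$-order} lists the vertices $v\in V$ by non-increasing $\gamma(b,v)$, with ties broken in a fixed way.

We define the \emph{dominant corner} $\omega=\dom(x)$ of a cell $x$ one entry at a time. If $x_i$ is a vertex, then $\omega_i=x_i$. Otherwise $\omega_i$ is the first vertex of $x_i$ in the $(\omega_1,\dots,\omega_{i-1})$-order. We assign each taxon of $F$ to its dominant corner, which lies in $\Gamma$.

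Call a direction $(i,e)$ at a point $\omega$ \emph{good} if $\omega_i$ is the first vertex of $e$ in the $(\omega_1,\dots,\omega_{i-1})$-order, and \emph{bad} otherwise. By induction on the position, a cell $x$ with corner $\omega$ has $\dom(x)=\omega$ if and only if all its directions at $\omega$ are good.

\medskip\noindent{\em Claim.} At most $\kappa$ directions at a point $\omega\in\Gamma$ are bad.

\smallskip
Let $r_i$ be the rank of $\omega_i$ in the $(\omega_1,\dots,\omega_{i-1})$-order. Then $r_i\,\gamma(\omega_1,\dots,\omega_i)\le\gamma(\omega_1,\dots,\omega_{i-1})$. Multiplying these inequalities gives $\prod_ir_i\le|\Gamma|$. Hence at most $Kd/8$ positions have $r_i>N^{1/4}$, and they account for at most $Kd\Delta/8=\kappa/2$ directions. In any other position, the hyperedge of a bad direction contains $\omega_i$ and one of the fewer than $N^{1/4}$ vertices that precede it. These positions account for at most $t\cdot N^{1/4}\cdot f\Delta/\sqrt N\le\kappa/2$ bad directions. The claim is proved.

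\medskip
Fix $\omega\in\Gamma$. The taxa assigned to $\omega$ are given by good directions. Choose a set $O$ of $\min\{o_F(\omega),\kappa\}$ of these directions. We count the sites formed by one direction of $O$ and $d-1$ good directions outside $O$. Each such site covers a taxon of $F$ and has dominant corner $\omega$.

Suppose that $j$ directions have been selected, where $1\le j\le d-1$. Since $t-j\ge3t/4$, the number of choices for the next one is at least
$$(t-j)\Delta-2\kappa\ \ge\ (t-j)\Delta\Big(1-\frac2{3d}\Big).$$
Dividing by the $(d-1)!$ possible orders, we find at least $|O|\,\alpha\,(1-\frac2{3d})^{d-1}\ge|O|\alpha/3$ sites. A site has only one dominant corner, so these counts can be added over $\omega$.
\end{proof}

\begin{lemma}\label{lem:no}
In the {\sc No} case, every model has cost at least $K\Lambda/8000$.
\end{lemma}
\begin{proof}
Given a model $T$, take the groups $F_0,\dots,F_\ell$ of Lemma \ref{lem:groups} and apply Lemma \ref{lem:dominant} to each of them. Let $o(\omega)=\sum_io_{F_i}(\omega)$. Since $x\mapsto\min\{x,\kappa\}$ is subadditive,
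\begin{equation}\label{eq:sum}
\sum_{i=0}^\ell u(F_i)\ge\frac\alpha3\sum_\omega\min\{o(\omega),\kappa\}.
\end{equation}
We show that the sum on the right is at least $\kappa N^t/16$. Call $\omega$ \emph{heavy} if $o(\omega)\ge\kappa$, and consider two cases.

\medskip\noindent{\em Case 1.} At least $N^t/16$ points are heavy. Then the bound is immediate.

\medskip\noindent{\em Case 2.} Fewer than $N^t/16$ points are heavy. A \emph{line} is a set of $N$ points that differ only in one position. The taxa on a line form a copy of $H$, and each taxon lies on exactly one line. By Markov's inequality, at least half of the lines contain at most $N/8$ heavy points. On each such line, at least an $\eta$ fraction of the taxa have no heavy corner. So at least $\eta n/2$ taxa are assigned to points that are not heavy. The sum is therefore at least
$$\frac{\eta n}2=\frac{2d\eta}f\,\kappa N^t\ge\kappa N^t .$$

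\medskip
As $\alpha\kappa=J/4$, inequality (\ref{eq:sum}) gives $\sum_{i=0}^\ell u(F_i)\ge N^tJ/192$. The remainder satisfies $u(F_0)\le gJ$, and $g=o(N^t)$. So for large $N$ we have $\sum_{i=1}^\ell u(F_i)\ge N^tJ/200$. For large $N$ we also have $\ln(g/(q\varphi))\ge(Kd/40)\ln N$. Lemma \ref{lem:groups} yields
$$\cost(T)\ge\frac{Kd\ln N}{40}\cdot\frac{N^tJ}{200}=\frac{K\Lambda}{8000}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Choose $K$ with $K/8000>2C(4\ln K+14)$. By Lemmas \ref{lem:yes} and \ref{lem:no}, a $C$-approximation distinguishes the two cases of Lemma \ref{lem:regular}. Lemma \ref{lem:no} applies to all models, whereas Lemma \ref{lem:yes} uses only F81. In the latter, $\pi$ can be the empirical distribution $(1-\delta,\delta,0,\dots,0)$, or it can have full support. The statement on restricted classes follows.
\end{proof}

\begin{remark}\label{rem:ext}
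All our upper bounds on costs are obtained from a single labeling of the hidden vertices, and all our lower bounds hold for the sum over labelings. Hence Theorems \ref{thm:alg} and \ref{thm:hard} also hold for ancestral maximum likelihood.

Furthermore, a mixture of $k$ models on a common tree is a general Markov model with $kq$ states, and Lemma \ref{lem:no} holds for every fixed number of states. So Theorem \ref{thm:hard} remains true if the class of models is enlarged to allow a fixed number of rate categories.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ACPR10} N. Alon, B. Chor, F. Pardi, and A. Rapoport. Approximate maximum parsimony and ancestral maximum likelihood. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 7(1):183--187, 2010.

\bibitem{BH87} D. Barry and J. A. Hartigan. Statistical analysis of hominoid molecular evolution. \emph{Statistical Science}, 2(2), 1987.

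\bibitem{CTAW11} M. J. Choi, V. Y. F. Tan, A. Anandkumar, and A. S. Willsky. Learning latent tree graphical models. \emph{J. Mach. Learn. Res.}, 12, 2011.

\bibitem{CT06} B. Chor and T. Tuller. Finding a maximum likelihood tree is hard. \emph{J. ACM}, 53(5):722--744, 2006.

\bibitem{ChowLiu} C. K. Chow and C. N. Liu. Approximating discrete probability distributions with dependence trees. \emph{IEEE Trans. Inform. Theory}, 14(3), 1968.

\bibitem{CL18} F. Cicalese and E. Laber. Approximation algorithms for clustering via weighted impurity measures. arXiv:1807.05241, 2018.

\bibitem{CL18b} F. Cicalese and E. Laber. Information theoretical clustering is hard to approximate. arXiv:1812.07075, 2018.

\bibitem{Das99} S. Dasgupta. Learning polytrees. In \emph{Proc. UAI}, 1999.

\bibitem{Fel81} J. Felsenstein. Evolutionary trees from DNA sequences: a maximum likelihood approach. \emph{J. Mol. Evol.}, 17:368--376, 1981.

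\bibitem{FG26} M.-H. Foroughmand-Araabi and S. Goliaei. Small maximum likelihood on fixed Cavender--Farris--Neyman trees: an approximation scheme and limits to fully polynomial approximation. arXiv:2611.15784, 2026.

\bibitem{FGA23} M.-H. Foroughmand-Araabi, S. Goliaei, and K. Alishahi. An approximation algorithm for ancestral maximum-likelihood and phylogeography inference problems under time reversible Markov evolutionary models. arXiv:2308.06561, 2023.

\bibitem{GL18} V. Guruswami and E. Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica}, 38(3), 2018. Preliminary version in SODA 2015.

\bibitem{HL08} M. Hauptmann and M. Lamp. Approximability of selected phylogenetic tree problems. CS-Report 85299, University of Bonn, 2008.

\bibitem{MR06} E. Mossel and S. Roch. Learning nonsingular phylogenies and hidden Markov models. \emph{Ann. Appl. Probab.}, 16(2), 2006.

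\bibitem{NH98} R. M. Neal and G. E. Hinton. A view of the EM algorithm that justifies incremental, sparse, and other variants. In \emph{Learning in Graphical Models}, 1998.

\bibitem{Roch06} S. Roch. A short proof that phylogenetic tree reconstruction by maximum likelihood is hard. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 3(1), 2006.

\bibitem{Sab57} G. Sabidussi. Graphs with given group and given graph-theoretical properties. \emph{Canad. J. Math.}, 9, 1957.

\bibitem{Tav86} S. Tavar\'e. Some probabilistic and statistical problems in the analysis of DNA sequences. \emph{Lectures on Mathematics in the Life Sciences}, 17, 1986.

\end{thebibliography}

\appendix
\section{The proof of Lemma \ref{lem:regular}}

\begin{proof}
Let $(V_0,E_0)$ be an instance of Theorem \ref{thm:GL}, with each hyperedge written as a tuple. Let $E_1=E_0\times V_0^{2K}$, viewed as a multiset of tuples of length $f=4K$. A \emph{slot} is a pair $(e,i)$ with $e\in E_1$ and $1\le i\le f$, and it \emph{holds} the vertex $e_i$. Let $B$ be the number of slots. By duplicating all the hyperedges of $E_0$ we can make $B$ exceed any constant. Because of the $2K$ appended entries, each vertex of $V_0$ is held by at least $B/(2|V_0|)$ slots.

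Let $\tau$ be a permutation of the slots whose cycles are exactly the sets of slots that hold the same vertex. Write $[B]=\{1,\dots,B\}$. The vertices of $H$ are the pairs $(a,y)$, where $a$ is a slot and $y\in[B]$, so $N=B^2$. For every $e\in E_1$, every $z\in[B]^f$ and every $y\in[B]^f$ with distinct entries, we create the hyperedge
$$\big\{(\tau^{z_i}(e,i),\,y_i):1\le i\le f\big\}.$$
This takes polynomial time.

\medskip\noindent{\em Degrees.}
Fix a vertex $(a,y)$. For each exponent in $[B]$, exactly one slot is sent to $a$ by that power of $\tau$. Hence the degree is $\Delta=B^f(B-1)\cdots(B-f+1)\le N^f$. No hyperedge contains two vertices with the same second coordinate. Among the hyperedges through $(a,y)$, a given $y'\ne y$ appears as a second coordinate in a fraction $(f-1)/(B-1)\le f/B$. This gives the bound on common hyperedges.

\medskip\noindent{\em The {\sc Yes} case.}
Give $(a,y)$ the color of the vertex held by $a$. Every hyperedge of $H$ then contains all the colors of some hyperedge of $E_0$.

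\medskip\noindent{\em The {\sc No} case.}
Let $S\subseteq V$ with $|S|\ge7N/8$. The \emph{cloud} of $v\in V_0$ consists of the vertices $(a,y)$ such that $a$ holds $v$. Call $v$ \emph{safe} if at least half of its cloud lies in $S$. A vertex that is not safe accounts for more than $N/(4|V_0|)$ vertices outside $S$, so at least half of $V_0$ is safe. Therefore at least an $\eta_02^{-2K}$ fraction of the tuples in $E_1$ have only safe entries.

Fix such a tuple $e$, and draw $z$ and $y$ uniformly and independently from $[B]^f$. If the cycle of $(e,i)$ has length $k$, then $\tau^{z_i}(e,i)$ equals each slot of this cycle with probability at least $\lfloor B/k\rfloor/B\ge1/(2k)$. So the $f$ vertices fall in $S$ independently, each with probability at least $1/4$. The entries of $y$ fail to be distinct with probability at most $f^2/B$, which is at most $4^{-f}/2$ for large $B$. Hence at least a $4^{-f}/2$ fraction of the hyperedges created from $e$ lie in $S$. The lemma holds with $\eta=\eta_0\,2^{-2K}4^{-f}/2$.
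\end{proof}

\end{document}
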